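\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Stabilization without geometric control on surfaces]{Robust stabilization without geometric control requires an Anosov flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed orientable surfaces on which damped waves decay exponentially, possibly with a loss of derivatives, in a way that survives small changes of the metric and of the damping. This happens exactly when geometric control holds, or when the geodesic flow is Anosov and the damping is nonzero. For a $C^2$-generic metric which is not Anosov, no damping gives exponential decay without geometric control. The proofs rest on a dynamical construction of weakly damped elliptic geodesics.
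\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable surface. Given a metric $g$ and a function $a\geq0$, consider the damped wave equation
\begin{equation}\label{eq:DWE}
(\partial_t^2-\Delta_g+2a\partial_t)u=0,
\end{equation}
whose energy $E(u,t)=\frac12(\|\nabla u\|^2_{L^2}+\|\partial_tu\|^2_{L^2})$ is nonincreasing. Put $\cH^s=H^{1+s}\times H^s$, with norms given by a fixed smooth metric, and
\[
f_s(t)=\sup\big\{E(u,t):\ (u,\partial_tu)|_{t=0}\ \text{is smooth, of norm at most $1$ in }\cH^s\big\}.
\]
We call $(g,a)$ \emph{exponentially stable} if $f_s(t)\leq Ce^{-ct}$ for some $s\geq 0$ and some $C,c>0$. Any finite loss of derivatives is thus allowed.

For $s=0$ and smooth coefficients, such a bound is equivalent to the geometric control condition (GCC) \cite{RT,BLR,Leb}:
\begin{center}
\emph{every complete geodesic meets the set $\{a>0\}$.}
\end{center}
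Schenck \cite{Sch11} asked in which situations exponential decay can hold, for $s>0$, although GCC fails. Using the pressure condition of \cite{Sch10}, he gave examples in negative curvature, where a strong damping vanishes near one closed geodesic. Jin \cite{Jin} then showed that every nonzero smooth damping works on a hyperbolic surface. Dyatlov, Jin and Nonnenmacher \cite{DJN} extended this to all surfaces with Anosov geodesic flow.

These theorems assume that the whole flow is hyperbolic, including the part which is damped. If one only knows that the undamped set is hyperbolic and thin, the available estimate is $f_s(t)\leq Ce^{-c\sqrt t}$ \cite{Chr,CSVW,NR}. Burq and Christianson \cite{BC} showed that this rate is attained on a surface of revolution. Their example depends on an exact homoclinic connection, which small perturbations destroy. One could therefore hope that exponential decay is the rule as soon as the undamped set is hyperbolic.

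We prove that the global assumption cannot be removed. Say that a smooth pair $(g,a)$ is \emph{robustly stable} if every smooth pair $(g',a')$, $a'\geq0$, in some $C^2\times C^0$ neighbourhood of it is exponentially stable. No uniformity is required of $s$, $C$ or $c$. A metric is called Anosov if its geodesic flow is.

\begin{thm}\label{thm:robust}
A smooth pair $(g,a)$ on $M$ is robustly stable if and only if one of the following holds:
\[
\begin{array}{cl}
i)&(g,a)\text{ satisfies GCC};\\
ii)&g\text{ is Anosov and }a\not\equiv0.
\end{array}
\]
\end{thm}

That these conditions suffice follows from \cite{RT,DJN}; the new statement is their necessity. The word ``robustly'' cannot be omitted, as an example of Lebeau \cite{Leb}, discussed in \cite{BC}, shows. It can however be dropped for a generic metric, and then for all dampings at once.

\begin{thm}\label{thm:generic}
There is a residual set $\mathcal R$ in the space of $C^2$ metrics on $M$ with the following property. If $g\in\mathcal R$ is not Anosov, then every Lipschitz function $a\geq0$ for which $(g,a)$ is exponentially stable satisfies GCC.
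\end{thm}

The sphere and the torus carry no Anosov metric. On these surfaces, accepting a loss of derivatives therefore gains nothing over geometric control, either robustly or generically.

\subsection{The Jacobi operator}

Geodesics have unit speed, $\Phi^t$ is the geodesic flow on the unit tangent bundle $SM$, and $\kappa$ is the Gauss curvature. Transversally to the orbit of a complete geodesic $\gamma$, the linearized flow is the Jacobi equation $\cJ_\gamma J=0$, where
\[
\cJ_\gamma=-\partial_t^2-\kappa(\gamma(t)).
\]
This operator is self-adjoint on $L^2(\R)$. The distance from $0$ to its spectrum is
\begin{equation}\label{eq:sigma}
\sigma(\gamma)=\inf_{0\neq f\in C_c^\infty(\R)}\frac{\|\cJ_\gamma f\|}{\|f\|}.
\end{equation}
This number will measure both the hyperbolicity of $\gamma$ and the size of the change of curvature needed to destroy it.

We also need the growth of Jacobi fields. Let $J$ be the complex solution with $J(0)=1$, $J'(0)=i$, and set
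\[
\Lambda_\gamma(t)=\max_{0\leq\tau\leq t}\big(|J(\tau)|^2+|J'(\tau)|^2\big)^{1/2}.
\]

\subsection{Energy decay along one geodesic}

Write $A_\gamma(t)=\int_0^ta(\gamma(\tau))\,d\tau$. The link between \eqref{eq:DWE} and the flow is a quantitative form of the Gaussian beam argument of Ralston \cite{Ral} and Lebeau \cite{Leb}.

\begin{prop}\label{prop:beam}
For each $s\geq0$ there is $N_s\geq1$, depending only on $s$, with the following property. If $g$ is smooth and $a\geq0$ is Lipschitz, there is $c>0$ such that for every geodesic $\gamma$ and every $t\geq1$,
\[
f_s(t)\geq c\,\big(t\,\Lambda_\gamma(t)\,e^{A_\gamma(t)}\big)^{-N_s}.
\]
\end{prop}

To rule out exponential decay, it is thus enough to find long geodesic segments with little damping and little expansion. For an open set $O\subset M$, define
\[
\Theta_O(t)=\inf_\gamma\Big(\log\Lambda_\gamma(t)+\big|\{\tau\in[0,t]:\gamma(\tau)\notin O\}\big|\Big).
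\]
Proposition \ref{prop:beam} gives, for $t\geq1$,
\begin{equation}\label{eq:lower}
-\log f_s(t)\leq N_s\Big(t\sup_Oa+(1+\sup_Ma)\,\Theta_O(t)+\log t\Big)+C.
\end{equation}

\subsection{Main result}

Theorems \ref{thm:robust} and \ref{thm:generic} come from a statement about the geodesic flow alone.

\begin{thm}\label{thm:main}
Let $g$ be a smooth metric which is not Anosov, and let $O\subset M$ be an open set containing the closure of a complete geodesic. Every $C^2$ neighbourhood of $g$ contains a smooth metric $g'$ for which $\Theta_O(t)=o(t)$ as $t\to\infty$.

If $O$ contains a hyperbolic closed geodesic of $g$, then $g'$ can be chosen so that, for some $C$ and all large integers $n$, it has an elliptic closed geodesic $q_n$ such that
\begin{enumerate}
\item the length of $q_n$ lies in $[n/C,Cn]$;
\item in each period, $q_n$ spends a time at most $C$ outside $O$;
\item $\Lambda_{q_n}(t)\leq e^{Cn}$ for all $t\geq0$.
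\end{enumerate}
In this case $\Theta_O(t)=O(\sqrt t)$.
\end{thm}

Together with \eqref{eq:lower}, this shows that the slow decay found in \cite{BC} occurs near every metric which is not Anosov and has a hyperbolic closed geodesic.

\begin{cor}\label{cor:sqrt}
Let $g$ be smooth and not Anosov, and let $O$ be a neighbourhood of a hyperbolic closed geodesic. There are smooth metrics $g'$, arbitrarily $C^2$ close to $g$, such that for every Lipschitz $a\geq0$ vanishing on $O$ and every $s\geq0$, one has $f_s(t)\geq e^{-C\sqrt t}$ for some $C$ and all large $t$.
\end{cor}

The damping may be arbitrarily strong here. So negative curvature cannot be replaced by hyperbolicity of the undamped geodesic in the main example of \cite{Sch11}.

\begin{rem}
The alternative between uniform hyperbolicity and elliptic orbits goes back to Newhouse \cite{New} and Ma\~n\'e \cite{Man}. For geodesic flows of surfaces it is due to Contreras and Paternain \cite{CP} and to Contreras and Mazzucchelli \cite{CM}. These results do not suffice here, because an elliptic geodesic which crosses $\{a>0\}$ is itself exponentially damped. We need infinitely many of them, for one smooth metric, with mean damping tending to zero.

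We obtain them from a homoclinic tangency whose modulus is tuned to a resonant value, a mechanism discovered for area-preserving maps by Gonchenko and Shilnikov \cite{GS}. We also rely on the theorem of Contreras and Oliveira \cite{CO} on homoclinic orbits. The quoted facts from dynamics are stated in Appendix \ref{app}.
\end{rem}

\textbf{Question}: does Theorem \ref{thm:robust} remain true in the $C^\infty$ topology?

\medskip
Our method does not answer this, since it changes the curvature in very thin tubes. Nor does it treat dimension three and higher.

\section{Proof of Theorem \ref{thm:main}}

We first find a homoclinic geodesic with small $\sigma$. We then change the curvature along it to produce a resonant tangency, and finally study the return maps near this tangency.

\subsection{Homoclinic geodesics with small $\sigma$}

The first lemma is a form of the classical relation between spectral gaps and exponential dichotomies \cite{Joh}.

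\begin{lem}\label{lem:hyp}
Let $H\subset SM$ be a compact invariant set on which the flow is chain recurrent. If $\sigma(\gamma)>0$ for every geodesic $\gamma$ in $H$, then $H$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose that $J\neq0$ is a Jacobi field along such a $\gamma$, with $J$ and $J'$ bounded. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $f_R=\chi(\cdot/R)J$. Then $\|\cJ_\gamma f_R\|=O(R^{-1/2})$, while $\|f_R\|$ is bounded below. Hence $\sigma(\gamma)=0$, a contradiction. The conclusion follows from (A1).
\end{proof}

For a hyperbolic closed orbit $p$, let $H(p)$ be the closure of $W^s(p)\cap W^u(p)$. It is compact and invariant, and the flow on it is chain recurrent.

\begin{lem}\label{lem:class}
If the metric is Kupka--Smale and $H(p)$ is hyperbolic, then $H(p)=SM$.
\end{lem}

\begin{proof}
Write $H=H(p)$. For nearby points $z_1,z_2\in H$, the point
\[
[z_1,z_2]=W^s_\loc(z_1)\cap W^{uu}_\loc(z_2)
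\]
belongs to $H$. This is clear if $z_1,z_2\in W^s(p)\cap W^u(p)$, and follows in general by continuity.

Suppose that $H$ contains the strong stable and strong unstable manifolds of all its points. The local stable manifolds through a strong unstable arc centred at $z\in H$ then lie in $H$. By invariance of domain they fill a neighbourhood of $z$. So $H$ is open and closed, and $H=SM$.

Otherwise, reversing time if necessary, some $z\in H$ is an endpoint of an open arc of $W^{uu}(z)$ which misses $H$. We call such an arc \emph{free}. We show that some closed orbit has a whole branch missing $H$, following the argument of Newhouse and Palis \cite{NP}.

For large $t$, the point $\Phi^tz$ bounds a free arc of length at least $1$. Choose $t_i\to\infty$ such that the points $z_i=\Phi^{t_i}z$ converge to some $z_\infty$, with all free arcs on the same side. Take $i,j$ large. If $z_i$ and $z_j$ were on different local stable manifolds, one of the points $[z_i,z_j]$, $[z_j,z_i]$ would lie in a free arc. Thus $z_j\in W^s_\loc(z_i)$. When $t_j-t_i$ is large, the flow at a suitable time then contracts a strong stable arc through $z_i$ into itself. The fixed point lies on a closed orbit $q$ to which $z$ is asymptotic. In particular $z_\infty\in q\subset H$.

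Consider the half of $W^{uu}(z_\infty)$ on the side of the free arcs. If it met $H$, then by flowing backwards it would contain a point $z'\in H$ close to $z_\infty$ and distinct from it. For large $i$, the point $[z',z_i]$ would lie in a free arc. Hence a branch of $W^u(q)$ misses $H$.

By (A3), this branch contains a transverse homoclinic point $w$ of $q$. Now $z_\infty$ is a limit of points of $W^s(p)\cap W^u(p)$. Therefore $W^u(p)$ crosses $W^s(q)$ and $W^s(p)$ crosses $W^u(q)$, both transversally. By the inclination lemma, $W^u(p)$ and $W^s(p)$ accumulate in the $C^1$ sense on $W^u(q)$ and $W^s(q)$. So they intersect arbitrarily near $w$. This gives $w\in H$, a contradiction.
\end{proof}

\begin{lem}\label{lem:small}
Let $g$ be smooth and not Anosov, let $O$ contain a hyperbolic closed geodesic of $g$, and let $\eps>0$. Arbitrarily $C^2$ close to $g$ there is a smooth metric $g_1$ with a hyperbolic closed geodesic $p\subset O$, a transverse homoclinic geodesic $\gamma$ of $p$, and a two-dimensional space $V\subset C_c^\infty(\R)$ such that
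\begin{equation}\label{eq:V}
\|\cJ_\gamma f\|<\eps\|f\|,\qquad f\in V\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
By (A3), there are smooth Kupka--Smale metrics $g^{(j)}\to g$ in $C^2$. For large $j$ the given closed geodesic continues to a hyperbolic closed geodesic $p_j\subset O$ of $g^{(j)}$. By \eqref{eq:sigma}, the inequality $\sigma(\gamma)\geq\eps$ passes to the limit when the metric converges in $C^2$ and the initial vector converges.

Assume that, for infinitely many $j$, all homoclinic geodesics of $p_j$ have $\sigma\geq\eps$. The same bound then holds on $H(p_j)$. By Lemmas \ref{lem:hyp} and \ref{lem:class}, it holds for all geodesics of $g^{(j)}$, hence for all geodesics of $g$. The flow of $g$ preserves a volume, so it is chain recurrent on $SM$. Lemma \ref{lem:hyp} makes $g$ Anosov, which is excluded.

For every large $j$ there are therefore a homoclinic geodesic $\gamma_0$ of $p=p_j$ and $f\in C_c^\infty(\R)$ with $\|\cJ_{\gamma_0}f\|<\eps\|f\|$. Put $g_1=g^{(j)}$. As $\gamma_0$ is transverse, the Birkhoff--Smale theorem provides a homoclinic geodesic $\gamma$ of $p$ which passes twice, at distant times, as close as we wish to $\dot\gamma_0(0)$. The two corresponding translates of $f$ have disjoint supports, and they span the required space $V$.
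\end{proof}

\subsection{Matching two Jacobi fields}

Keep the objects of Lemma \ref{lem:small}, and write $\kappa(t)$ for the curvature of $g_1$ at $\gamma(t)$. Both ends of $\gamma$ converge exponentially to the hyperbolic orbit $p$. So the Jacobi fields which are square integrable near $+\infty$ form a line, and likewise near $-\infty$. These two lines are distinct by transversality. The essential spectrum of $\cJ_\gamma$ is the spectrum of $\cJ_p$, which avoids $0$. Hence $\cJ_\gamma$ is invertible.

Let $B$ be the set of times $t$ for which $\gamma(t)\in p\cup\gamma(\R\setminus\{t\})$. All these crossings are transverse in $M$, because $\gamma$ is not closed and a geodesic cannot return to a point with the opposite velocity. A compact piece of $\gamma$ meets $p$ finitely often. Away from these points it stays at a positive distance from the far ends of $\gamma$. Thus $B$ is closed and countable.

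The next lemma prescribes the actual vectors at both ends, and not only their directions. This will fix the modulus of the tangency. The second dimension of $V$ is used to obtain the correct sign.

\begin{lem}\label{lem:match}
Let $J^\pm$ be any nonzero real Jacobi fields along $\gamma$, with $J^\pm$ square integrable near $\pm\infty$. There is a real function $k\in C_c^\infty(\R\setminus B)$, with $|k|\leq3\eps$, such that
\begin{equation}\label{eq:pert}
J''+(\kappa+k)J=0
\end{equation}
has a solution equal to $J^-$ near $-\infty$ and to $J^+$ near $+\infty$.
\end{lem}

\begin{proof}
\emph{Step 1: the direction and the sign.} Take $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on a long interval centred at $0$, and set
\[
S=\chi^{1/2}\cJ_\gamma^{-1}\chi^{1/2}.
\]
This operator is compact and self-adjoint, and it tends strongly to $\cJ_\gamma^{-1}$ as the interval grows. By \eqref{eq:V}, we can fix $\chi$ so that $\|Sf\|>\|f\|/\eps$ for all nonzero $f\in\cJ_\gamma V$. Then $S$ has at least two eigenvalues of modulus greater than $1/\eps$, counted with multiplicity.

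For $\tau\neq0$, the kernel of $S-1/\tau$ is isomorphic to the $L^2$ kernel of $\cJ_\gamma-\tau\chi$, which has dimension at most one. The latter kernel is therefore nontrivial for two distinct values $\tau_1,\tau_2\in(-\eps,\eps)$.

Let $\supp\chi\subset[-R,R]$, and let $J_\tau$ be the solution of \eqref{eq:pert} with $k=\tau\chi$ which equals $J^-$ for $t\leq-R$. By Sturm's comparison theorem, the argument of the vector $(J_\tau(R),J_\tau'(R))$ is continuous and strictly monotone in $\tau$. At $\tau_1$ and $\tau_2$ this vector is parallel to $(J^+(R),(J^+)'(R))$. So it turns by at least $\pi$ between these values. For some $\tau\in(-\eps,\eps)$ we thus have
\[
J_\tau=rJ^+\ \text{ on }[R,\infty),\qquad r>0.
\]

\emph{Step 2: the size.} The angle $\alpha$ defined by $\tan\alpha=J^+/(J^+)'$ satisfies $\alpha'=\cos^2\alpha+\kappa\sin^2\alpha$. Its speed is bounded, and is at least $1/2$ when $|\sin\alpha|$ is small. Hence $[R,\infty)$ contains infinitely many disjoint intervals of a fixed length on which $|(J^+)'|\leq C|J^+|$.

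Let $w$ be a smooth function passing from $0$ to $-\log r$ by $m$ equal steps, each made inside one of these intervals. We can take $|w'|+|w''|\leq C/m$. The function $e^wJ_\tau$ solves \eqref{eq:pert} with
\[
k=\tau\chi-w''-(w')^2-2w'\frac{(J^+)'}{J^+},
\]
and it has the required form at both ends. For large $m$ we have $|k|\leq2\eps$.

\emph{Step 3: avoiding $B$.} Enlarge $R$ so that $\supp k\subset(-R,R)$. To a potential in $L^1(-R,R)$, associate the Cauchy data at $R$ of the solution which starts as $J^-$. This is a smooth map into $\R^2$. Let $J$ be the solution found in Step 2, and let $\widetilde J$ be an independent solution of the same equation. By variation of constants, the differential of our map at $k$, in the direction $\dot k$, is an invertible linear function of
\[
\Big(\int\dot k\,J^2,\ \int\dot k\,J\widetilde J\Big).
\]
The functions $J^2$ and $J\widetilde J$ are independent on every interval. So the differential is invertible on the span of two functions $k_1,k_2\in C_c^\infty((-R,R)\setminus B)$.

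Since $B$ is closed and has measure zero, there are smooth $\zeta:\R\to[0,1]$, vanishing near $B$, with $\|k-\zeta k\|_{L^1}$ arbitrarily small. By the implicit function theorem, $\zeta k+c_1k_1+c_2k_2$ gives the same Cauchy data as $k$ for some small $c_1,c_2$. This is the required potential.
\end{proof}

\subsection{A resonant tangency}

Let $P$ be the return map of the flow of $g_1$ to a small disc transverse to $p$. Replace $P$ by its square if its multipliers are negative. By (A4), there are local area-preserving coordinates in which
\[
P(\xi,\eta)=\big(\xi\,\mu(\xi\eta),\ \eta/\mu(\xi\eta)\big),\qquad \mu(0)>1.
\]
The past of $\gamma$ contains a backward $P$-orbit on the $\xi$-axis, and its future contains a forward $P$-orbit on the $\eta$-axis. The vector field
\[
Z=\xi\partial_\xi-\eta\partial_\eta
\]
is invariant under $P$. Along these two orbits it therefore defines Jacobi fields $J^-$ and $J^+$, which decay at $-\infty$ and $+\infty$ respectively. Apply Lemma \ref{lem:match} to them, and let $k$ and $J$ be the resulting potential and solution.

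We realize $k$ by a change of metric, as in the Franks lemma of \cite{CP}. Near $\gamma(\supp k)$ use Fermi coordinates $(x,y)$, where $x$ is the time along $\gamma$ and $y$ is the signed distance to it. As $\supp k$ avoids $B$, these form an embedded chart which is disjoint from $p$ and from the rest of $\gamma$. With $\psi\in C_c^\infty(-1,1)$ fixed and equal to $1$ near $0$, put
\[
g_2=e^{2\varphi}g_1,\qquad \varphi=-\tfrac12k(x)\,y^2\,\psi(y/\delta).
\]
For small $\delta$ we have $\|\varphi\|_{C^2}\leq C\eps$, where the norm is taken with respect to $g_1$ and $C$ depends only on $\psi$. Indeed, $\partial_y^2\varphi=O(\sup|k|)$, and all other derivatives of order at most two tend to $0$ with $\delta$. The curve $\gamma$ is still a unit speed geodesic. The curvature along it becomes $\kappa-\Delta_{g_1}\varphi=\kappa+k$. Nothing changes near $p$.

Choose crossing points $(\xi_0,0)$ and $(0,\eta_0)$ far along the two $P$-orbits above. We take them so close to the origin that the geodesic arcs defining $P$ on the box $\{|\xi|\leq2|\xi_0|,\ |\eta|\leq2|\eta_0|\}$ stay in $O$ and avoid $\supp\varphi$. Near the first point use the coordinates $(\theta,I)$, and near the second use $(\theta',I')$, where
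\[
\theta=\log\frac{\xi}{\xi_0},\qquad \theta'=-\log\frac{\eta}{\eta_0},\qquad I,\,I'=\frac{\xi\eta}{\xi_0\eta_0}.
\]
In these charts $Z$ equals $\partial_\theta$ and $\partial_{\theta'}$ respectively. Both $d\theta\wedge dI$ and $d\theta'\wedge dI'$ equal $d\xi\wedge d\eta/(\xi_0\eta_0)$.

Let $T:(\theta,I)\mapsto(\theta',I')$ be the map obtained by following the geodesics of $g_2$ along $\gamma$. Lemma \ref{lem:match} says that $dT(0)\,\partial_\theta=\partial_{\theta'}$. Since $T$ preserves area, there are $\beta\in\R$ and a quadratic form $Q$ such that
\[
\theta'=\theta+\beta I+O_2,\qquad I'=I+Q(\theta,I)+O_3.
\]
Here $O_j$ denotes a smooth function of $(\theta,I)$ vanishing to order $j$ at the origin.

The form $Q$ can be prescribed, in the manner of Klingenberg and Takens \cite{KT}.

\begin{lem}\label{lem:jet}
Arbitrarily $C^2$ close to $g_2$ there is a smooth metric $g'$, for which $\gamma$ is a geodesic and $P$ is unchanged on the above box, such that
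\begin{equation}\label{eq:T}
\theta'=\theta+\beta I+O_2,\qquad I'=I-\theta I+O_3.
\end{equation}
\end{lem}

\begin{proof}
Choose a short time interval outside $B$ on which $\gamma$ avoids the closed set swept out by the arcs defining $P$ on the box. Such an interval exists once the box is small enough, and it lies between the two crossing points. In Fermi coordinates for $g_2$, multiply the metric by $e^{2\varphi_3}$, where
\[
\varphi_3=k_3(x)\,y^3\,\psi(y/\delta)
\]
and $k_3$ is smooth and supported in that interval. For any fixed $k_3$, the $C^2$ norm of $\varphi_3$ tends to $0$ with $\delta$.

The geodesics near $\gamma$ are graphs $y(x)$. Their length integrand changes by $k_3y^3$, up to terms of order four in $(y,y')$. So their equation, solved for $y''$, changes by $3k_3y^2$, up to terms of order three. In particular $dT(0)$ is unchanged.

Let $Y$ be the Jacobi field with initial data $(\theta,I)$. The second order term of the corresponding geodesic changes by the solution of
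\[
Y_2''+(\kappa+k)Y_2=3k_3Y^2
\]
which vanishes in the past. At the end point, $dI'$ annihilates $\partial_{\theta'}$, so it is a nonzero multiple of the Wronskian with $J$. Hence $Q$ changes by a nonzero constant times $\int k_3JY^2\,dx$.

Write $Y=\theta J+I\widetilde J$, where $\widetilde J$ is a Jacobi field independent of $J$. The functions $J^3$, $J^2\widetilde J$, $J\widetilde J^2$ are independent on every interval, since $\widetilde J/J$ is nowhere locally constant. Every quadratic form in $(\theta,I)$ is therefore obtained from some $k_3$.
\end{proof}

\subsection{The elliptic geodesics}

We now prove the second part of Theorem \ref{thm:main}. By taking $\eps$ small, we make the metric $g'$ of Lemma \ref{lem:jet} as $C^2$ close to $g$ as we wish.

Put $\ell(I)=\log\mu(\xi_0\eta_0I)$, so that $\ell(0)>0$. For $I'>0$, the iterate $P^n$ goes from the second chart to the first by
\begin{equation}\label{eq:Pn}
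(\theta',I')\longmapsto\big(\theta'+\log I'+n\ell(I'),\ I'\big),
\end{equation}
whenever the right-hand side is near the origin. The intermediate iterates then stay in the box. For large $n$, let $I_n\sim e^{-n\ell(0)}$ be the small solution of $\log I+n\ell(I)=0$. Rescale by
\[
\theta=I_nX,\qquad I=I_n(1+I_nY).
\]
For $(X,Y)$ in a bounded set, \eqref{eq:T} gives
\[
\theta'=I_n\big(X+\beta+O(I_n)\big),\qquad
I'=I_n\Big(1+I_n\big(Y-X+O(I_n)\big)\Big).
\]
Inserting this in \eqref{eq:Pn}, we find that $P^n\circ T$ takes the form
\[
(X,Y)\longmapsto(Y+\beta,\ Y-X)+O(nI_n).
\]
All these remainders are also bounded in $C^1$ with respect to $(X,Y)$.

The limit map has the fixed point $(0,-\beta)$. Its linear part has trace $1$ and determinant $1$, so $1$ is not an eigenvalue. By the implicit function theorem, $P^n\circ T$ has a nearby fixed point for every large $n$. The differential $D_n$ at this point, in the rescaled coordinates, has determinant $1$ and converges to an elliptic matrix. Hence the powers of $D_n$ are bounded, uniformly in $n$.

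Let $q_n$ be the corresponding closed geodesic. One period consists of an arc of bounded length following $\gamma$, and of $n$ arcs near $p$ contained in $O$. This proves (1) and (2). Undoing the rescaling bounds the powers of the linearized return map by $CI_n^{-1}\leq e^{Cn}$. Within one period, Jacobi fields grow by at most $e^{Cn}$, by Gronwall's inequality. This proves (3). Taking $n=\lceil\sqrt t\,\rceil$, we get
\[
\Theta_O(t)\leq Cn+C(1+t/n)=O(\sqrt t).
\]

It remains to treat a general open set $O$. By assumption there is a nonempty compact invariant set $K\subset SM$ which projects into $O$. Let $\nu$ be an ergodic invariant probability measure on $K$.

If the Lyapunov exponents of $\nu$ vanish, a $\nu$-typical geodesic stays in $O$ and satisfies $\log\Lambda_\gamma(t)=o(t)$. We may then take $g'=g$. Otherwise (A2) gives a hyperbolic closed geodesic in $O$, and the second part applies. This completes the proof of Theorem \ref{thm:main}.

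\section{Application to the damped wave equation}

\subsection{Proof of Proposition \ref{prop:beam}}

Fix $\gamma$ and $t\geq1$, and write $\Lambda=\Lambda_\gamma(t)$ and $A=A_\gamma$. Below, $N\geq1$ denotes an absolute constant, while $c$ and $C$ may depend on $g$, $a$ and $s$.

In Fermi coordinates along $\gamma$ the metric is $m^2dx^2+dy^2$, with $m=1-\frac12\kappa(x)y^2+O(y^3)$. Let $J$ be the complex Jacobi field which defines $\Lambda$, and let $\Gamma=J'/J$. Conservation of the Wronskian gives $\operatorname{Im}(\bar JJ')=1$. Therefore
\[
\Gamma'+\Gamma^2+\kappa=0,\qquad \operatorname{Im}\Gamma=|J|^{-2},\qquad (C\Lambda)^{-1}\leq|J|\leq C\Lambda
\]
on $[-1,t+1]$. In particular $\Gamma$ and its first two derivatives are $O(\Lambda^N)$.

For small $h>0$ and $0\leq\tau\leq t$, define $v=h\,w\,e^{i\phi/h}$, where
\begin{align*}
\phi&=x-\tau+\tfrac12\Gamma(x)y^2,\\
w&=h^{-3/8}\,\psi\Big(\frac{x-\tau}{h^{1/4}}\Big)\,\psi\Big(\frac{y}{h^{1/4}}\Big)\,J(x)^{-1/2}\,e^{-A(\tau)}.
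\end{align*}
At each time $v$ is supported in a small box centred at $\gamma(\tau)$, so it is a well defined function on $M$. On this box, Gaussian integration gives
\begin{equation}\label{eq:mom}
\big\|\,|y|^jh^{-3/8}J^{-1/2}e^{i\phi/h}\big\|_{L^2}\leq C(h^{1/2}\Lambda)^j,\qquad 0\leq j\leq4.
\end{equation}

Set $F=(\partial_\tau^2-\Delta_g+2a\partial_\tau)v$. With the complex bilinear extension of the metric,
\begin{align*}
e^{-i\phi/h}F={}&h^{-1}(\nabla\phi\cdot\nabla\phi-1)\,w\\
&-i\big(2\partial_\tau w+2\nabla\phi\cdot\nabla w+w\,\Delta_g\phi+2aw\big)\\
&+h\,(\partial_\tau^2-\Delta_g+2a\partial_\tau)\,w.
\end{align*}
In the first line, the Riccati equation gives $\nabla\phi\cdot\nabla\phi-1=O(\Lambda^N|y|^3)$. In the second line we use
\[
\nabla\phi=\big(1+O(\Lambda^Ny^2)\big)\partial_x+\Gamma y\,\partial_y,\qquad \Delta_g\phi=\Gamma+O(\Lambda^N|y|),
\]
together with $a=A'(\tau)+O(h^{1/4})$ on the box. Since $2(\partial_\tau+\partial_x)w+(\Gamma+2A')w=0$, only the remainders and the term $2\Gamma y\,\partial_yw$ survive. Finally, each derivative of $w$ costs at most $C\Lambda^Nh^{-1/4}$. By \eqref{eq:mom}, and after increasing $N$,
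\[
\|F(\tau)\|_{L^2}\leq C\Lambda^Nh^{1/4}.
\]

Choose $h=c_0\,(t\Lambda e^{A(t)})^{-4N}$ with $c_0$ small. The width $h^{1/2}|J|$ of the Gaussian is then much smaller than $h^{1/4}$, and so $\|\partial_\tau v(t)\|_{L^2}\geq c\,e^{-A(t)}$. Let $u$ solve \eqref{eq:DWE} with the same initial data as $v$. These data are smooth, and their $\cH^s$ norm is at most $Ch^{-s}$. Since $a\geq0$, the energy inequality gives
\[
E(u-v,t)^{1/2}\leq Ct\Lambda^Nh^{1/4}\leq Cc_0^{1/4}e^{-A(t)}.
\]
For small $c_0$ we obtain $E(u,t)\geq c\,e^{-2A(t)}$. Hence $f_s(t)\geq c\,h^{2s}e^{-2A(t)}$, which is the claim with $N_s=2+8Ns$. \qed

\subsection{Proof of Theorem \ref{thm:robust}}

By compactness of $SM$, GCC provides a time within which every geodesic meets a fixed set $\{a>c\}$, $c>0$. So condition $i)$ is open in $C^2\times C^0$. Condition $ii)$ is open as well, since the Anosov property is stable under $C^1$ perturbations of the flow. For smooth pairs, exponential stability follows from $i)$ by \cite{RT}, with $s=0$. It follows from $ii)$ by \cite{DJN}, with any $s>0$.

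Conversely, suppose that neither condition holds. If $a\equiv0$, the energy is conserved. Otherwise $g$ is not Anosov, and $a$ vanishes on the closure of a complete geodesic. Given $\eps>0$, put
\[
O=\{a<\eps\},\qquad a'=a\,\zeta(a/\eps),
\]
where $\zeta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then $|a-a'|\leq2\eps$, and $a'=0$ on $O$.

Theorem \ref{thm:main} gives smooth metrics $g'$, arbitrarily $C^2$ close to $g$, with $\Theta_O(t)=o(t)$. By \eqref{eq:lower}, the pair $(g',a')$ satisfies $f_s(t)\geq e^{-o(t)}$ for every $s$. It is not exponentially stable, so $(g,a)$ is not robustly stable. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

We first check that, for fixed $s$ and $t$, the number $f_s(t)$ is lower semicontinuous in $(g,a)\in C^2\times C^0$. A solution $u$ with smooth data is bounded in $H^2$ on $[0,t]$. It solves the equation of a nearby pair $(g',a')$ up to the source
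\[
(\Delta_g-\Delta_{g'})u+2(a'-a)\partial_tu,
\]
which is small in $L^2$. Thus $E(u,t)$ is continuous in the pair, and $f_s(t)$ is a supremum of continuous functions.

Let $\mathcal O$ be the countable family of finite unions of sets from a countable base of $M$. In the Baire space of $C^2$ metrics, let $\mathcal N$ be the closed set of metrics which are not Anosov. For $O\in\mathcal O$, let $\mathcal A_O$ be the closed set of metrics having a complete geodesic in $\overline O$.

For $O'\in\mathcal O$ and an integer $j\geq1$, let $\mathcal D_{O',j}$ be the set of $j$-Lipschitz functions $a$ with
\[
0\leq a\leq j,\qquad a\leq(2jN_j)^{-1}\ \text{ on }O'.
\]
It is compact in $C^0$. By semicontinuity, the set
\[
\mathcal U_{O',j}=\big\{g:\ \text{for each }a\in\mathcal D_{O',j}\text{ there is }t\text{ with }f_j(t)>je^{-t/j}\big\}
\]
is open.

Suppose that $\overline O\subset O'$. We claim that $\mathcal U_{O',j}$ is dense in the open set
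\[
\mathcal V_O=\operatorname{int}\mathcal N\cap\operatorname{int}\mathcal A_O.
\]
Smooth metrics are dense in $\mathcal V_O$, and Theorem \ref{thm:main} applies to each of them with the open set $O'$. For the resulting metric $g'$ and any $a\in\mathcal D_{O',j}$, inequality \eqref{eq:lower} gives $-\log f_j(t)\leq t/(2j)+o(t)$. So $g'\in\mathcal U_{O',j}$, which proves the claim.

Let $\mathcal R$ be the complement of the union of the nowhere dense sets
\[
\partial\mathcal N,\qquad \partial\mathcal A_O,\qquad \mathcal V_O\setminus\mathcal U_{O',j},
\]
where $O,O'\in\mathcal O$, $\overline O\subset O'$ and $j\geq1$. This set is residual.

Take $g\in\mathcal R$ not Anosov and a Lipschitz $a\geq0$ such that $(g,a)$ is exponentially stable. For $j$ large, $a$ is $j$-Lipschitz and bounded by $j$, and $f_j(t)\leq je^{-t/j}$ for all $t$. Suppose that $a$ vanishes on a complete geodesic. We can choose $O,O'\in\mathcal O$ containing the closure of this geodesic, with $\overline O\subset O'$ and $a\in\mathcal D_{O',j}$. Then $g\in\mathcal N\cap\mathcal A_O$. By the definition of $\mathcal R$, it follows that $g\in\mathcal V_O$, and then that $g\in\mathcal U_{O',j}$. This contradicts the bound on $f_j$. Hence GCC holds. \qed

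\appendix

\section{Hyperbolic sets and homoclinic geodesics}\label{app}

\subsection{Definitions}

A compact invariant set $H\subset SM$ is \emph{hyperbolic} if, over $H$, the solutions of the Jacobi equation split continuously into a line which contracts and a line which expands, at uniform exponential rates. The flow is \emph{Anosov} if $SM$ is hyperbolic. We write $W^{ss}(z)$ and $W^{uu}(z)$ for the strong stable and unstable curves of $z\in H$. Their saturations by the flow are the surfaces $W^s(z)$ and $W^u(z)$.

A closed geodesic is \emph{elliptic} if its multipliers are not real. If $p$ is a hyperbolic closed orbit, its \emph{branches} are the connected components of $W^s(p)\setminus p$ and of $W^u(p)\setminus p$. An orbit in $(W^s(p)\cap W^u(p))\setminus p$ is \emph{homoclinic} to $p$.

A metric is \emph{Kupka--Smale} if all its closed geodesics are nondegenerate, and the stable and unstable manifolds of its hyperbolic closed orbits meet transversally. For local invariant manifolds, the inclination lemma and the Birkhoff--Smale theorem, see \cite{KH}.

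\subsection{Results used in the text}

In the following statements the metric is smooth.

\medskip
\textbf{(A1)} \cite{Sel,CFS} Let $H$ be a compact invariant set on which the flow is chain recurrent. If no orbit in $H$ carries a nonzero Jacobi field with $J$ and $J'$ bounded, then $H$ is hyperbolic.

\medskip
\textbf{(A2)} (Katok's closing lemma \cite{Kat}; for flows see \cite{LY}.) If an ergodic invariant probability measure on $SM$ has a nonzero Lyapunov exponent, then every neighbourhood of its support contains a hyperbolic closed orbit.

\medskip
\textbf{(A3)} Smooth Kupka--Smale metrics are $C^2$ dense among smooth metrics \cite{CP}. For a Kupka--Smale metric on a closed surface, every branch of every hyperbolic closed orbit contains a homoclinic orbit \cite{CO}.

\medskip
\textbf{(A4)} \cite{Ste,BLW} Near a hyperbolic fixed point with positive multipliers, a smooth area-preserving map of the plane takes the form
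\[
(\xi,\eta)\mapsto\big(\xi\,\mu(\xi\eta),\ \eta/\mu(\xi\eta)\big)
\]
in suitable smooth area-preserving coordinates, with $\mu$ smooth and $\mu(0)>1$.

\end{document}
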